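\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\ob}[1]{\langle\mu,#1\rangle}

\title{\bf Unique Continuation from a Single Point\\ for Stochastic Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that multiplicative noise makes the heat equation observable from one fixed point, in every dimension. The equation is posed in a bounded $C^2$ domain and is driven by one scalar Brownian motion. Its coefficients are analytic near the point, and the noise coefficient satisfies a generic rank condition there. The value of the solution at that point and at one time, as a random variable, then determines the whole solution with H\"older stability. Moreover, for almost every Brownian path, an observability inequality from that point holds for all initial data simultaneously. Without noise, the first statement is false in every dimension and the second in every dimension $n\ge2$. As applications we obtain null controllability by one scalar control.
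\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}. Primary 60H15, 93B07; Secondary 35B60, 93B05.

\medskip
\noindent{\bf Key Words}. Stochastic heat equations, unique continuation, pointwise observation, pathwise observability, scalar controls.

\section{Introduction}

This paper asks how little of a solution to a stochastic heat equation one has to see in order to know all of it. Let $G\subset\R^n$, $n\ge1$, be a bounded domain with $C^2$ boundary, and consider
\begin{equation}\label{eq}
\begin{cases}
dy-\Delta y\,dt=a(x)y\,dt+b(x)y\,dB(t)&\text{in }G\times(0,\infty),\\
y=0&\text{on }\partial G\times(0,\infty),\\
y(0)=y_0&\text{in }G.
\end{cases}
\end{equation}
Here $a\in L^\infty(G)$, $b\in W^{2,\infty}(G)$ and $y_0$ are real valued, and $B$ is a scalar Brownian motion on a complete filtered probability space $(\Omega,\cF,\{\cF_t\}_{t\ge0},\PP)$. L\"u and Yin \cite{LY} showed that $y$ is determined by its values on an open set at one time, with H\"older stability when $G$ is convex. We show that, for a generic $b$ analytic near a point, the open set can be replaced by that point.

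We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(G)$, and $\ob f=\int f\,d\mu$ for a measure $\mu$. Unless stated otherwise, $C$ denotes a positive constant which depends only on $G,a,b$ and the point $x_0$ below, and which may change from one occurrence to the next. Put
\[
A=\Delta+a,\qquad \varpi(T)=T^{-1}\log^2(e/T)\quad(0<T\le1).
\]
For $\beta\in\R$ let
\[
\cA(\beta)=e^{-\beta b}A_0e^{\beta b}=A_0+\beta A_1+\beta^2A_2,
\]
where $A_0=A-b^2/2$, $A_1=2\nabla b\cdot\nabla+\Delta b$ and $A_2=|\nabla b|^2$. We use the following version of the solution, which is defined for all initial data at once.

\begin{definition}\label{def}
Given a continuous path $B$, a time $t_0\ge0$ and $f\in L^2(G)$, let $v$ be the weak solution of
\[
v_t=\cA\big(B(t)-B(t_0)\big)v,\qquad v|_{\partial G}=0,\qquad v(t_0)=f,
\]
and set $S(t,t_0)f=e^{(B(t)-B(t_0))b}v(t)$ for $t\geq t_0$. The solution of \eqref{eq} is $y(t)=S(t,0)y_0$.
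\end{definition}

By It\^o's formula, this is the usual solution when $y_0\in L^2_{\cF_0}(\Omega;L^2(G))$. The bounded operator $S(t,t_0)$ depends only on the increments of $B$ in $[t_0,t]$. It satisfies $S(t,t_0)=S(t,t_1)S(t_1,t_0)$ for $t_0\le t_1\le t$, and $\E S(t,t_0)f=e^{(t-t_0)A}f$.

Let $\Gamma(b)$ be the smallest family of functions near a point $x_0\in G$ which contains $b$ and is closed under $(f,g)\mapsto\nabla f\cdot\nabla g$. Our assumption is the following.

\begin{condition}\label{con}
(1) The functions $a$ and $b$ are real analytic near $x_0$.

(2) The vectors $\nabla f(x_0)$, $f\in\Gamma(b)$, span $\R^n$.
\end{condition}

\begin{remark}
For $n=1$, (2) means $b'(x_0)\ne0$. For $n=2$, it holds if $\nabla b(x_0)$ is nonzero and is not an eigenvector of the Hessian of $b$ at $x_0$. In general it suffices that the gradients of $(\nabla b\cdot\nabla)^mb$, $0\le m<n$, have nonzero determinant at $x_0$. This determinant is a polynomial in the $n$-jet of $b$. For $b=\sum_jjx_j^2$ it is a nonzero multiple of $x_1\cdots x_n$, by Vandermonde's formula. Hence (2) holds for an open dense set of $n$-jets. It is unchanged when $b$ is multiplied by a nonzero constant, so the noise may be arbitrarily weak.

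Assumption (2) cannot be dropped. If $G,a,b$ are symmetric about a hyperplane through $x_0$, then every odd solution vanishes at $x_0$ for all time.
\end{remark}

Under Condition \ref{con}, we fix in Section \ref{s2} an open cube $U\subset G$ centered at $x_0$, depending only on $G,a,b,x_0$. By a \emph{sensor} we mean a Borel probability measure $\mu$ on $U$. The main example is $\mu=\delta_{x_0}$, for which $\ob{y(t)}=y(x_0,t)$. Weighted averages over $U$ are also allowed. Solutions are continuous and bounded on $U$ for $t>0$, so $\ob{y(t)}$ is well defined.

Our first result concerns one point and one time.

\begin{theorem}\label{th1}
Let Condition \ref{con} hold. There are $C>0$ and $\delta\in(0,1)$ such that, for every sensor $\mu$, every $y_0\in L^2_{\cF_0}(\Omega;L^2(G))$ and every $T\in(0,1]$,
\begin{equation}\label{holder}
\|y(T)\|_{L^2(\Omega;L^2(G))}\le e^{C\varpi(T)}\,\|y_0\|_{L^2(\Omega;L^2(G))}^{1-\delta}\,\|\ob{y(T)}\|_{L^2(\Omega)}^{\delta}.
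\end{equation}
Moreover, for every such $\mu$ and $y_0$ and every $T>0$,
\begin{equation}\label{nonzero}
\PP\big(y_0\ne0,\ \ob{y(T)}=0\big)=0.
\end{equation}
\end{theorem}

The right side of \eqref{holder} uses all realizations of the noise. Our second result shows that one realization is enough if the sensor is read during an interval of time.

\begin{theorem}\label{th2}
Let Condition \ref{con} hold. There are a constant $C>0$, an event $\Omega_0$ of probability one and a random variable $T_*\in(0,1]$ with the following property. For every $\omega\in\Omega_0$, every $T\in(0,T_*(\omega)]$, every sensor $\mu$ and every $y_0\in L^2(G)$,
\begin{equation}\label{path}
\|y(T,\omega)\|\le e^{C\varpi(T)}\int_0^T|\ob{y(t,\omega)}|\,dt.
\end{equation}
For $T>T_*(\omega)$ the same holds with a finite constant $C(\omega,T)$ in place of $e^{C\varpi(T)}$. If $\omega\in\Omega_0$ and $\ob{y(t,\omega)}$ vanishes on a nonempty open interval of time, then $y_0=0$.
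\end{theorem}

\begin{remark}\label{muntz}
Both theorems are effects of the noise. Let $b=0$. Then \eqref{holder} and \eqref{nonzero} fail because a linear functional has a kernel. If $n\ge2$, then \eqref{path} fails for every $\mu$, every $T$ and every constant, for a classical reason (see \cite{FR,AI}). Let $\lambda_j,\phi_j$ be the Dirichlet eigenvalues and eigenfunctions of $-A$. The failure is clear if $\mu$ annihilates an eigenfunction. Otherwise the $\lambda_j$ are simple, and $\sum_{\lambda_j>0}\lambda_j^{-1}=\infty$ by Weyl's law. By M\"untz's theorem, $e^{-\lambda_1t}$ is a uniform limit on $[0,T]$ of combinations of the other $e^{-\lambda_jt}$. So there are data with $\langle y_0,\phi_1\rangle=1$ and arbitrarily small observation.

For $n=1$ and $a=b=0$, observability from $x_0$ depends on Diophantine properties of $x_0$ and may require a positive minimal time \cite{Dol}. Theorem \ref{th2} removes both restrictions when $b$ is analytic near $x_0$ and $b'(x_0)\ne0$.
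\end{remark}

\begin{remark}
Theorem \ref{th2} has a deterministic consequence. Fix one path in $\Omega_0$. Then $v_t=\cA(B(t))v$ is a classical heat equation with bounded lower order coefficients on $G\times(0,T)$, and it is observable from the fixed point $x_0$ in any dimension.
\end{remark}

Unique continuation for stochastic parabolic equations was first proved by Zhang \cite{Zh}, from a space-time cylinder, and the corresponding observability inequality is due to Tang and Zhang \cite{TZ}. L\"u and Yin \cite{LY} passed to one time slice by adapting a frequency function method of Phung and Wang (see \cite{PW}). Estimates on the whole space are given in \cite{LYZZ}, and strong unique continuation, which assumes vanishing of infinite order, in \cite{LiaoLu}. For the dual problem of controlling a forward equation through a localized drift, there is now a counterexample with a smooth coefficient \cite{HL}. There are also positive results with analytic coefficients \cite{LW,LiuWu}, the latter for control sets of positive measure. All the positive results above remain true without noise, and none of them treats a scalar observation.

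It is known that noise can help. It restores unique continuation across characteristic surfaces for wave equations \cite{LuLiao}. For parabolic systems with constant couplings, observed on an open set, the noise matrix enters a noncommutative Kalman condition \cite{Fad}. Condition \ref{con}(2) is a bracket condition of H\"ormander type; conditions of this type were used by Ocone \cite{Oc} to obtain densities for equations like \eqref{eq}, and \eqref{nonzero} is in that spirit. In the deterministic theory, sensors on small sets can be made effective by moving them \cite{CZ,Kh}. To our knowledge, \eqref{holder} and \eqref{path} are the first estimates of their kind for a fixed point sensor in arbitrary dimension. They do not contain the results of \cite{LY}, which allow random and nonanalytic coefficients. We do not know whether they hold for all $C^\infty$ coefficients satisfying Condition \ref{con}(2), or whether the logarithm in $\varpi$ is needed.

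Theorem \ref{th1} yields observability from measurable sets of times.

\begin{theorem}\label{th3}
Let Condition \ref{con} hold, and let $E\subset(0,T)$ have positive measure. There is a constant $C_{E,T}$ such that, for every sensor $\mu$ and every $y_0\in L^2_{\cF_0}(\Omega;L^2(G))$,
\begin{equation}\label{obs}
\|y(T)\|_{L^2(\Omega;L^2(G))}\le C_{E,T}\int_E\|\ob{y(t)}\|_{L^2(\Omega)}\,dt.
\end{equation}
If $E=(0,T)$ and $T\le1$, one can take $C_{E,T}=e^{C\varpi(T)}$.
\end{theorem}

We turn to control. Fix a nonzero profile $\varphi\in L^2(G)$ which is nonnegative and vanishes outside $U$. Take for $\{\cF_t\}$ the augmented natural filtration of $B$, and consider the backward equation
\begin{equation}\label{back}
\begin{cases}
dz+\Delta z\,dt=\big(-az-bZ+\chi_E(t)u(t)\varphi(x)\big)dt+Z\,dB(t)&\text{in }G\times(0,T),\\
z=0&\text{on }\partial G\times(0,T),\\
z(T)=z_T&\text{in }G.
\end{cases}
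\end{equation}

\begin{theorem}\label{th4}
Let Condition \ref{con} hold, and let $T>0$.

{\rm(1)} If $E\subset(0,T)$ has positive measure, then for every $z_T\in L^2_{\cF_T}(\Omega;L^2(G))$ there is an adapted scalar control $u\in L^2_{\cF}(0,T;\R)$ for which the solution of \eqref{back} satisfies $z(0)=0$.

{\rm(2)} For almost every path and for every $y_0\in L^2(G)$, there is $u\in L^\infty(0,T)$ such that
\[
S(T,0)y_0+\int_0^Tu(t)S(T,t)\varphi\,dt=0.
\]
That is, the source $u(t)\varphi(x)$ steers \eqref{eq} to zero.
\end{theorem}

The control in (2) depends on the whole path. For $n\ge2$ it cannot in general be chosen in $L^2_{\cF}(0,T;\R)$. Indeed, taking expectations would make the deterministic heat equation null controllable by a scalar control, which is excluded by duality and the argument in Remark \ref{muntz}.

The proofs rest on one mechanism. A solution of frequency $N$ is visible in its derivatives of order $O(N)$ near $x_0$. Under Condition \ref{con}, these derivatives can be recovered from the first $O(N)$ orders of the stochastic Taylor expansion of the observation. We read them off in a time window of length $N^{-p}$, for a fixed $p$, at a cost $e^{CN\log N}$. This cost is small compared with the dissipation factor $e^{N^2T}$. One may view this step as a version of Norris' lemma \cite{No} whose order grows with the frequency. For Theorem \ref{th2}, we note that the number of available windows is a high power of $N$, while the metric entropy of the local data is only a lower power. A union bound then handles all data at once.

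Section \ref{s2} contains the preliminary estimates, ending with the main one, Proposition \ref{key}. Theorems \ref{th1}, \ref{th2}, \ref{th3} and \ref{th4} are proved in Sections \ref{s3}, \ref{s4}, \ref{s5} and \ref{s6}, respectively.

\section{Some Preliminaries}\label{s2}

Condition \ref{con} is assumed from now on. Let $D_\rho=\{z\in\C^n:\max_i|z_i-x_{0,i}|<\rho\}$. If $f$ extends holomorphically to $D_\rho$, we write $|f|_\rho=\sup_{D_\rho}|f|$. We call such an $f$ real if it is real at real points.

\subsection{Deterministic estimates}

We call $v$ \emph{admissible} on an interval of length at most one if it solves $v_t=L(t)v$ there with the Dirichlet condition, where $L(t)$ is measurable in $t$ and each $L(t)$ is either $A$ or $\cA(\beta)$ with $|\beta|\le1$. Thus $L(t)=\Delta+c\cdot\nabla+c_0$, with coefficients uniformly bounded in $G$ and uniformly analytic in $x$ near $x_0$. For $0\ne f\in H_0^1(G)$, put $\Lambda(f)=1+\|\nabla f\|^2/\|f\|^2$. The first lemma is the logarithmic convexity argument of \cite{AN}.

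\begin{lemma}\label{freq}
Let $v$ be admissible on $[t,t']$ with $v(t)\ne0$. Then $0<\|v(t')\|\le C\|v(t)\|$ and
\[
\int_t^{t'}\Lambda(v(\sigma))\,d\sigma\le2\log\frac{\|v(t)\|}{\|v(t')\|}+C.
\]
If $v(t)\in H_0^1(G)$, then $\Lambda(v(t'))\le C\Lambda(v(t))$ and $\|v(t')\|\ge e^{-C(t'-t)\Lambda(v(t))}\|v(t)\|$.
\end{lemma}

\begin{proof}
Write $v_t=\Delta v+R$ and $\Lambda=\Lambda(v)$, so that $\|R\|^2\le C\Lambda\|v\|^2$. As long as $v\ne0$,
\[
-C\Lambda\le(\log\|v\|)'=1-\Lambda+\frac{\langle R,v\rangle}{\|v\|^2}\le-\frac\Lambda2+C.
\]
With $w=\Delta v+(\Lambda-1)v$, we also have
\[
\Lambda'=-\frac{2\|w\|^2+2\langle w,R\rangle}{\|v\|^2}\le\frac{\|R\|^2}{2\|v\|^2}\le C\Lambda.
\]
Integration gives all the estimates, and the lower bound shows that $v$ never vanishes.
\end{proof}

Estimates like the next one appear in \cite{EMZ}. We include a proof because our coefficients are rough in time.

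\begin{lemma}\label{anal}
There is $r>0$ such that $D_{5r}\cap\R^n\subset G$, the functions $a,b$ extend holomorphically and boundedly to $D_{5r}$, and every admissible $v$ on $[0,\tau]$ satisfies $|v(\tau)|_{4r}\le e^{C/\tau}\|v(0)\|$.
\end{lemma}

\begin{proof}
Choose a ball $\mathcal B(x_0,2R)\subset\subset G$ on which $|\partial^\alpha c|+|\partial^\alpha c_0|\le C_*^{|\alpha|+1}|\alpha|!$ for all $\alpha$. By interior regularity, $v$ is smooth in $x$ there for $t>0$. Fix an integer $m\ge1/\tau$ and put, for $0\le j\le2m$,
\[
Q_j=\mathcal B\Big(x_0,2R-\frac{jR}{2m}\Big)\times\Big(\tau-\frac1m+\frac j{4m^2},\tau\Big).
\]
If $w_t=L(t)w+q$ in $Q_j$ and $j<2m$, Caccioppoli's inequality gives
\begin{equation}\label{cacc}
\|w(\tau)\|_{L^2(\mathcal B(x_0,R))}+\|\nabla w\|_{L^2(Q_{j+1})}\le C\big(m\|w\|_{L^2(Q_j)}+m^{-1}\|q\|_{L^2(Q_j)}\big).
\end{equation}
Normalize $\|v\|_{L^2(Q_0)}\le1$. We claim that $\|\partial^\alpha v\|_{L^2(Q_{|\alpha|})}\le(Dm)^{|\alpha|}$ for $|\alpha|\le2m$, if $D\geq 1$ is a large constant. Suppose this holds up to order $j<2m$, and let $w=\partial^\alpha v$ with $|\alpha|=j$. By Leibniz' rule and $\binom ji i!\le(2m)^i$,
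\[
\|q\|_{L^2(Q_j)}\le C\sum_{i=1}^j(2C_*m)^i(Dm)^{j-i+1}\le Cm(Dm)^j,
\]
with $C$ independent of $D\ge4C_*$. The right side of \eqref{cacc} is therefore at most $(Dm)^{j+1}$ for large $D$. This proves the claim.

Given $\alpha$ with $|\alpha|=j$, take $m=j+\lceil1/\tau\rceil$. Since $m^{j+1}\le(j+1)!\,e^m$, we get from \eqref{cacc} and Lemma \ref{freq} that
\[
\|\partial^\alpha v(\tau)\|_{L^2(\mathcal B(x_0,R))}\le C^{j+1}j!\,e^{2/\tau}\|v(0)\|.
\]
Sobolev's inequality and summation of the Taylor series finish the proof.
\end{proof}

We fix this $r$ and let $G_0$ be the real ball $\mathcal B(x_0,r/2)$. We quote three known results.

\begin{lemma}\label{known}
Let $0<\tau\le1$, and let $v$ be admissible on $[0,\tau]$.

{\rm(1)} $\|v(\tau)\|\le e^{C/\tau}\max_{0\le t\le\tau}\|v(t)\|_{L^2(G_0)}$.

{\rm(2)} If $v(\tau)=0$ in $G_0$, then $v(\tau)=0$ in $G$.

{\rm(3)} There is $\theta\in(0,1)$, independent of $\tau$, such that $\|e^{\tau A}f\|\le e^{C/\tau}\|e^{\tau A}f\|_{L^2(G_0)}^\theta\|f\|^{1-\theta}$ for all $f\in L^2(G)$.
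\end{lemma}

Part (1) follows from the observability inequality for heat equations with bounded lower order coefficients \cite{FI,FG}. Part (2) is space-like unique continuation for the same equations \cite{EFV}. Part (3) is the interpolation inequality for bounded potentials in $C^2$ domains \cite{PWZ}.

The next lemma is a form of the iteration used in \cite{Mi,PW}. Note that $\varpi$ is decreasing and that
\begin{equation}\label{elem}
\varpi(\sigma\tau)\le\sigma^{-3}\varpi(\tau),\qquad N\log N\le\tau N^2+\varpi(\tau)\qquad(0<\sigma,\tau\le1,\ N\ge1).
\end{equation}
The second inequality follows from $\log N\le\tau N/2+\log(1/\tau)$.

\begin{lemma}\label{iter}
Let $\delta,\vartheta\in(0,1)$ satisfy $\vartheta^3>1-\delta$, and let $\tau_j=\vartheta^j\tau_0$ with $0<\tau_0\le1$. Suppose that $O\ge0$ and a bounded sequence $e_j\ge0$ satisfy
\[
e_j\le e^{C\varpi(\tau_j)}O^\delta e_{j+1}^{1-\delta}\qquad(j\ge0).
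\]
Then $e_0\le e^{C'\varpi(\tau_0)}O$, where $C'$ depends only on $C,\delta,\vartheta$.
\end{lemma}

\begin{proof}
Iterate the inequality. By \eqref{elem}, $\sum_j(1-\delta)^j\varpi(\tau_j)\le\varpi(\tau_0)\sum_j((1-\delta)\vartheta^{-3})^j$, and the last series converges. Also $\limsup_je_j^{(1-\delta)^j}\le1$.
\end{proof}

\subsection{A pathwise Taylor expansion}

Give $b$ the weight $1$, $A$ and $A_0$ the weight $2$, $A_1$ the weight $3$ and $A_2$ the weight $4$. A \emph{word} is a product of these operators, and its weight is the sum of the weights of its factors. There are at most $C^j$ words of weight $j$. In this subsection the radii satisfy $0<r'\le r''-r/2$ and $r''\le4r$. Dividing the gap between them into $j$ equal parts and using Cauchy's inequalities, we get
\begin{equation}\label{cauchy}
|Lf|_{r'}\le(Cj)^j|f|_{r''}\qquad\text{for every word $L$ of weight $j\geq 1$.}
\end{equation}

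Fix $t_0$ and put $\beta(t)=B(t)-B(t_0)$. Define differential operators by $V_j=0$ for $j<0$, $V_0=I$ and
\[
V_j(t)=\int_{t_0}^t\big(A_0V_{j-2}+\beta A_1V_{j-3}+\beta^2A_2V_{j-4}\big)(\sigma)\,d\sigma\qquad(j\ge1).
\]
Then set
\[
W_j(t)=\sum_{i=0}^j\frac{(\beta(t)b)^i}{i!}V_{j-i}(t),\qquad \cT_M(t,t_0)=\sum_{0\le j<M}W_j(t).
\]
The operator $\cT_M(t,t_0)$ is a finite real combination of words. Its scalar coefficients depend only on the increments of $B$ in $[t_0,t]$.

\begin{lemma}\label{taylor}
There is $C_0\ge1$ with the following property. Let $M\geq 1$, and suppose that
\[
t-t_0\le\kappa^2,\qquad \max_{[t_0,t]}|\beta|\le\kappa,\qquad C_0M\kappa\le\tfrac12.
\]
Then $|\cT_M(t,t_0)f|_{r'}\le2|f|_{r''}$. If $y(\sigma)=S(\sigma,t_0)y(t_0)$ satisfies $|y(\sigma)|_{r''}\le H$ on $[t_0,t]$, then
\[
|y(t)-\cT_M(t,t_0)y(t_0)|_{r'}\le(C_0M\kappa)^MH.
\]
\end{lemma}

\begin{proof}
The operator $W_j$ is a combination of words of weight $j$ with coefficients bounded by $\kappa^j$. Hence $|W_jf|_{r'}\le(Cj\kappa)^j|f|_{r''}$, and the first assertion follows.

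The function $v=e^{-\beta b}y$ satisfies $|v|_{r''}\le CH$ and
\[
v(t)=y(t_0)+\int_{t_0}^t(A_0+\beta A_1+\beta^2A_2)v\,d\sigma.
\]
By Vitali's theorem, $v$ is continuous in time locally uniformly on $D_{r''}$, and the identity extends to $D_{r''}$. Given $1\le m\le M$, substitute the identity into itself repeatedly, in every term containing $v$ whose accumulated weight is less than $m$. We obtain $v(t)=\sum_{j<m}V_j(t)y(t_0)+R_m$. Here $R_m$ is a sum of at most $C^m$ iterated integrals of words applied to $v$, and these words have weights between $m$ and $m+3$. By \eqref{cauchy}, $|R_m|_{r'}\le(Cm\kappa)^mH$.

Finally, $y(t)=\sum_{i<M}(\beta b)^iv(t)/i!$ up to an error bounded by $(C\kappa)^MH$. In the $i$th term use the expansion of $v(t)$ with $m=M-i$. The main terms add up to $\cT_M(t,t_0)y(t_0)$, and the errors to at most $(CM\kappa)^MH$.
\end{proof}

\subsection{The commutators generated by the noise}

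Let $b_0=b$ and $b_{m+1}=[A,b_m]$. For a finite sequence $\nu=(\nu_1,\dots,\nu_l)$ of nonnegative integers, put
\[
b_\nu=b_{\nu_1}\cdots b_{\nu_l},\qquad |\nu|=\nu_1+\dots+\nu_l,\qquad w(\nu)=l+2|\nu|.
\]
The empty sequence gives the identity. The operator $b_\nu$ is a signed sum of $2^{|\nu|}$ words of weight $w(\nu)$. The following lemma defines $U$. It is the only place where Condition \ref{con}(2) is used.

\begin{lemma}\label{alg}
There are $\rho\in(0,r/2)$ and an integer $C_1\ge1$ such that the following holds with $U=D_\rho\cap\R^n$. If $K\ge1$, $\mu$ is a probability measure on $U$, and $g$ is real with
\[
|g|_{2r}\le2,\qquad |g|_{3r/2}\ge\tfrac14e^{-K},
\]
then there is $\nu$ with $w(\nu)\le C_1K$ and $|\ob{b_\nu g}|\ge e^{-C_1K}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} The real span $\mathfrak A$ of the $b_\nu$ is an algebra, and it is stable under $[A,\cdot]$. For multiplication operators $f_1,f_2$ we have $[[A,f_1],f_2]=2\nabla f_1\cdot\nabla f_2$. Hence $\Gamma(b)\subset\mathfrak A$. After subtracting constants, we obtain functions $\gamma_1,\dots,\gamma_n\in\mathfrak A$ which vanish at $x_0$ and have independent gradients there. The operators
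\[
Y_i=\tfrac12[A,\gamma_i]=\nabla\gamma_i\cdot\nabla+\tfrac12\Delta\gamma_i
\]
belong to $\mathfrak A$ as well. A product of $d$ operators chosen among the $\gamma_i$ and $Y_i$ is therefore a combination of the $b_\nu$ with $w(\nu)\le Cd$, and the absolute values of its coefficients have sum at most $C^d$. Write $Y_I=Y_{i_1}\cdots Y_{i_l}$ and $|I|=l$. It suffices to find $\alpha$ and $I$ such that
\begin{equation}\label{goal}
|\alpha|+|I|\le CK,\qquad|\ob{\gamma^\alpha Y_Ig}|\ge e^{-CK}.
\end{equation}

\emph{Step 2.} For small $\xi\in\C^n$, let $\Phi_x(\xi)$ be the time one flow of $\sum_i\xi_i\nabla\gamma_i$ starting at $x$, and put
\[
m_x(\xi)=\exp\Big(\frac12\int_0^1\sum_i\xi_i\Delta\gamma_i(\Phi_x(t\xi))\,dt\Big).
\]
Differentiation along the flow gives the expansion into homogeneous polynomials
\begin{equation}\label{lie}
m_x(\xi)g(\Phi_x(\xi))=\sum_{l\ge0}\frac1{l!}\Big(\sum_i\xi_iY_i\Big)^lg(x).
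\end{equation}
The map $(x,\xi)\mapsto(x,\Phi_x(\xi))$ is biholomorphic near $(x_0,0)$, and $\gamma=(\gamma_1,\dots,\gamma_n)$ is biholomorphic near $x_0$. We can thus choose $\delta_0,\delta_1>0$, and then $\rho\in(0,r/2)$, with these properties:
\begin{itemize}
\item For $x\in D_\rho$, the maps $\Phi_x$ and $m_x$ are holomorphic on $\{|\xi|_\infty<2\delta_0\}$, with $\Phi_x\in D_r$ and $1/2\le|m_x|\le2$ there. Moreover $\Phi_x(\{|\xi|_\infty<\delta_0\})\supset D_\rho$.
\item The map $\gamma$ sends a neighborhood of $D_\rho$ contained in $D_r$ biholomorphically onto $\{|\zeta|_\infty<\delta_1\}$, and $|\gamma|_\infty<\delta_1/2$ on $D_\rho$.
\end{itemize}

\emph{Step 3.} Hadamard's three circles theorem, applied on complex lines through $x_0$, gives $|g|_\rho\ge e^{-CK}$. Fix $x\in U$. On $\{|\xi|_\infty<\delta_0\}$, the supremum of the modulus of \eqref{lie} is at least $|g|_\rho/2$, while its $l$th term is bounded by $4\cdot2^{-l}$. Hence a term of order $l\le CK$ has supremum at least $e^{-CK}$. With $h_I=Y_Ig/|I|!$, this implies
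\[
\sum_{|I|\le CK}h_I(x)^2\ge e^{-CK}\qquad\text{for every }x\in U.
\]
The sum has at most $e^{CK}$ terms. Integrating against $\mu$, we find one $I$ with $|I|\le CK$ and $\ob{h_I^2}\ge e^{-CK}$. Since the $Y_i$ have order one, Cauchy's inequalities give, for $l=|I|$,
\[
|h_I|_r\le2(Cl)^l/l!\le e^{CK}.
\]

Let $Q$ be the Taylor polynomial of degree $d$ of $h_I\circ\gamma^{-1}$ at $0$. Then $|h_I-Q(\gamma)|\le e^{CK}2^{-d}$ on $U$. Choosing $d$ to be a large constant times $K$, rounded up, we get
\[
\ob{Q(\gamma)h_I}\ge\tfrac12\ob{h_I^2}\ge e^{-CK}.
\]
By Cauchy's inequalities, the absolute values of the coefficients of $Q$ have sum at most $e^{CK}$. So one of its monomials satisfies \eqref{goal}.
\end{proof}

\subsection{A small ball estimate in a short time window}

For an integer $K\ge2$, set
\begin{equation}\label{par}
p=2n+65,\qquad s=K^{-p},\qquad k=C_1K,\qquad M=8k,\qquad\e_K=s^k=e^{-pC_1K\log K}.
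\end{equation}
These choices give
\begin{equation}\label{rem}
(C_0Ms^{1/4})^M=(C_0M)^{8k}s^{2k}=o(\e_K)\qquad\text{as }K\to\infty.
\end{equation}
Let $\cK_K$ be the set of real $f$ with $|f|_{3r}\le1$ and $|f|_r\ge e^{-K}$.

\begin{proposition}\label{key}
Let $\pi_K$ be the supremum of
\[
\PP\big(|\ob{\cT_M(s,0)f}|\le\e_K\big)
\]
over all sensors $\mu$ and all $f\in\cK_K$. Then $\pi_K\to0$ as $K\to\infty$.
\end{proposition}

\begin{proof}
Put $X=\ob{\cT_M(s,0)f}$. Throughout, $K$ is larger than a constant independent of $f$ and $\mu$.

\emph{Step 1: the chaos expansion.} Let $\lambda$ be a formal variable, and put $V=\sum\lambda^jV_j$ and $W=\sum\lambda^jW_j$. The definitions say that $W=e^{\lambda\beta b}V$ and $V'=\lambda^2e^{-\lambda\beta b}A_0e^{\lambda\beta b}V$. It\^o's formula gives
\[
dW=\lambda^2AW\,dt+\lambda bW\,dB,\qquad W(0)=I.
\]
We solve this by variation of constants. Write
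\[
b(\sigma)=e^{\lambda^2\sigma A}\,b\,e^{-\lambda^2\sigma A}=\sum_{m\geq 0}\frac{\lambda^{2m}\sigma^m}{m!}b_m.
\]
Then
\[
W(s)=\sum_{l\ge0}\lambda^l\int_{0<t_l<\dots<t_1<s}b(s-t_1)\cdots b(s-t_l)\,dB(t_l)\cdots dB(t_1)\;e^{\lambda^2sA}.
\]
At each order in $\lambda$, these are identities between finite sums of differential operators, so no convergence is involved. Define
\[
J_\nu=\int_{0<t_l<\dots<t_1<s}\prod_{i=1}^l\frac{(s-t_i)^{\nu_i}}{\nu_i!}\,dB(t_l)\cdots dB(t_1),\qquad J_\emptyset=1.
\]
Then $\|J_\nu\|_{L^2(\Omega)}\le s^{w(\nu)/2}$, and
\begin{equation}\label{chaos}
X=\sum_{w(\nu)+2i<M}J_\nu\Big\langle\mu,b_\nu\frac{(sA)^i}{i!}f\Big\rangle.
\end{equation}
In particular, $X$ lies in the sum of the Wiener chaoses of order at most $M$.

\emph{Step 2: removal of the free evolution.} Let $E_\pm=\sum_{2i<M}(\pm sA)^i/i!$ and $g=E_+f$. By \eqref{cauchy}, $|g|_{2r}\le2$ and $|E_-g|_r\le2|g|_{3r/2}$. The polynomial $E_-E_+-I$ contains only powers $(sA)^i$ with $M/2\le i<M$, with coefficients at most $2^i/i!$ in modulus. Hence
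\[
|E_-g-f|_r\le(CM\sqrt s)^M\le\tfrac12e^{-K},
\]
and so $|g|_{3r/2}\ge e^{-K}/4$. Lemma \ref{alg} provides $\nu^*$ with
\begin{equation}\label{star}
w(\nu^*)\le k,\qquad|\ob{b_{\nu^*}g}|\ge e^{-k}.
\end{equation}
Put $X'=\sum_{w(\nu)<M}J_\nu\ob{b_\nu g}$. By \eqref{chaos}, $X'-X$ consists of terms whose total weight $w(\nu)+2i$ lies in $[M,2M)$. Therefore \eqref{cauchy} gives
\begin{equation}\label{diff}
\|X-X'\|_{L^2(\Omega)}\le\sum_{j=M}^{2M}(CM\sqrt s)^j\le M^{2M}s^{4k}.
\end{equation}

\emph{Step 3: a lower bound in mean square.} We first record a fact about polynomials. Let $Q$ have degree at most $M$ in $l$ variables, $1\le l\le M$, and let $\Sigma_l=\{0<\sigma_1<\dots<\sigma_l<1\}$. Then, for large $M$,
\begin{equation}\label{poly}
\text{every coefficient of $Q$ has modulus at most }M^{2M}\|Q\|_{L^2(\Sigma_l)}.
\end{equation}
To see this, expand $Q$ in orthonormal tensor products of Legendre polynomials on the cube $\prod_i((i-1)/l,i/l)\subset\Sigma_l$. At most $4^M$ products occur. The absolute values of the coefficients of the standard Legendre polynomial of degree $m$ have sum at most $3^m$. After rescaling and normalization on one side of the cube, this sum is at most $\sqrt l\,(24l)^m$. We obtain \eqref{poly} with the constant $4^MM^{M/2}(24M)^M\le M^{2M}$.

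Let $l$ be the length of $\nu^*$, and suppose that $l\ge1$. Iterated integrals of different orders are orthogonal. By the It\^o isometry and the substitution $s-t_i=s\sigma_i$,
\[
\|X'\|_{L^2(\Omega)}\ge\Big\|\sum_\nu\frac{s^{w(\nu)/2}\ob{b_\nu g}}{\nu!}\,\sigma^\nu\Big\|_{L^2(\Sigma_l)},
\]
where the sum runs over the $\nu$ of length $l$ with $w(\nu)<M$. From \eqref{star}, \eqref{poly} and $\nu^*!\le k^k$, we get $\|X'\|_{L^2(\Omega)}\ge M^{-3M}s^{k/2}$. If $l=0$, the same bound follows from $\E X'=\ob g$. In view of \eqref{diff} and \eqref{par},
\begin{equation}\label{low}
\|X\|_{L^2(\Omega)}\ge\tfrac12M^{-3M}s^{k/2}.
\end{equation}

\emph{Step 4: anti-concentration.} The Carbery--Wright inequality \cite[Theorem 8]{CW} states that a nonzero real polynomial $Z$ of degree at most $M$ in finitely many independent standard Gaussian variables satisfies
\[
\PP(|Z|\le\e)\le CM\big(\e/\|Z\|_{L^2(\Omega)}\big)^{1/M},
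\]
with an absolute constant $C$. By approximation in $L^2(\Omega)$, it also holds for $X$. With \eqref{low}, this yields
\[
\PP(|X|\le s^k)\le CM\big(2M^{3M}s^{k/2}\big)^{1/M}\le CM^4s^{1/16}\le CK^{4-p/16}.
\]
Since $p>64$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}

We begin with deterministic data of bounded frequency.

\begin{lemma}\label{one}
There is $N_0\geq 2$ such that the following holds. If $0<\tau\le1$, $N\ge\max(N_0,1/\tau)$, and $0\ne f\in H_0^1(G)$ satisfies $\Lambda(f)\le N^2$, then for every sensor $\mu$,
\[
\E|\ob{S(\tau,0)f}|^2\ge e^{-C(\tau N^2+N\log N)}\|f\|^2.
\]
\end{lemma}

\begin{proof}
Let $K=\lceil C_2N\rceil$, with $C_2\ge1$ to be chosen, and use the parameters \eqref{par}. Put $t_1=\tau-1/N$ and $t_2=\tau-s$, so that $1/(2N)\le t_2-t_1\le1/N$. Define
\[
z(t)=e^{tA}f\quad(0\le t\le t_2),\qquad z(t)=S(t,t_2)z(t_2)\quad(t_2\le t\le\tau).
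\]
For fixed increments of $B$ after $t_2$, the map $\phi\mapsto\ob{S(\tau,t_2)\phi}$ is a bounded linear functional on $L^2(G)$. The variable $S(t_2,0)f$ is independent of these increments and has mean $z(t_2)$. Jensen's inequality therefore gives
\begin{equation}\label{jensen}
\E|\ob{S(\tau,0)f}|^2\ge\E|\ob{z(\tau)}|^2.
\end{equation}

By Lemma \ref{freq},
\begin{equation}\label{decay}
\|z(t_1)\|\ge e^{-C\tau N^2}\|f\|,\qquad\|z(t_2)\|\ge e^{-CN}\|z(t_1)\|.
\end{equation}
Lemma \ref{known}(3) on $[t_1,t_2]$ then gives $|z(t_2)|_r\ge e^{-CN}\|z(t_1)\|$.

Put $\beta=0$ on $[0,t_2]$ and $\beta=B-B(t_2)$ on $[t_2,\tau]$. Let $\Omega'$ be the event $\max|\beta|\le s^{1/4}$. Its probability tends to one as $K\to\infty$. On $\Omega'$ the function $e^{-\beta b}z$ is admissible on $[t_1,\tau]$, so Lemma \ref{anal} gives
\[
|z(t)|_{4r}\le H:=e^{CN}\|z(t_1)\|\qquad(t_2\le t\le\tau).
\]
The constants so far do not depend on $C_2$. We can thus fix $C_2$ so that the deterministic function $z(t_2)/H$ belongs to $\cK_K$.

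Let $N_0$ be large. By Proposition \ref{key}, with probability at least $1/2$ the event $\Omega'$ occurs and $|\ob{\cT_M(\tau,t_2)z(t_2)}|>\e_KH$. Lemma \ref{taylor} with $\kappa=s^{1/4}$, together with \eqref{rem}, then gives $|\ob{z(\tau)}|\ge\e_KH/2$. Now use \eqref{jensen}, \eqref{decay} and $\e_K\ge e^{-CN\log N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
\emph{The H\"older estimate.} Let $m(t)=\E\|y(t)\|^2$. By It\^o's formula,
\begin{equation}\label{energy}
m'(t)\le-2\E\|\nabla y(t)\|^2+Cm(t).
\end{equation}
In particular $m(T)\le Cm(t)$ for $t\le T$. We may assume $m(T)>0$. For a suitable constant $C$, the number $L=\log(m(0)/m(T))+C$ satisfies
\[
L\ge1,\qquad\int_0^T\frac{\E\|\nabla y(t)\|^2}{m(t)}\,dt\le L.
\]
Choose $t\in(0,T/2)$ with $\E\|\nabla y(t)\|^2\le(2L/T)m(t)$. The event on which $\|\nabla y(t)\|^2>(4L/T)\|y(t)\|^2$ contributes at most half of $m(t)$.

On the complement of this event, apply Lemma \ref{one} conditionally on $\cF_t$, with
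\[
f=y(t),\qquad\tau=T-t,\qquad N^2=N_0^2+4L/T+4/T^2.
\]
This is allowed because $S(T,t)$ is independent of $\cF_t$. Using \eqref{elem}, we get
\[
\E|\ob{y(T)}|^2\ge\tfrac12e^{-C(TN^2+N\log N)}m(t)\ge e^{-C_3(L+\varpi(T))}m(T)
\]
for a constant $C_3>0$. By the definition of $L$, this is \eqref{holder} with $\delta=1/(1+C_3)$.

\emph{Almost sure nonvanishing.} Fix $T>0$. For large $K$, put $\phi_K=y(T-s)/|y(T-s)|_{3r}$, with $\phi_K=0$ if the denominator vanishes. Since $\phi_K$ is $\cF_{T-s}$-measurable, the event
\[
\Omega_K=\big\{\phi_K\in\cK_K,\ |\ob{\cT_M(T,T-s)\phi_K}|\le\e_K\big\}
\]
has probability at most $\pi_K$. By Fatou's lemma, $\liminf_K\Omega_K$ is a null set.

Consider a sample for which $B$ is locally H\"older continuous of order $1/3$, $y_0\ne0$ and $\ob{y(T)}=0$. Split $[0,T]$ into finitely many intervals of length at most one on which $B$ oscillates by at most one. Lemma \ref{freq} gives $y(T)\ne0$, and Lemma \ref{known}(2) gives $|y(T)|_r>0$. By Lemma \ref{anal}, $|y(t)|_{4r}$ is bounded for $t$ near $T$. Vitali's theorem then shows that $|y(T-s)-y(T)|_{3r}\to0$. So $\phi_K\in\cK_K$ for large $K$. Moreover, Lemma \ref{taylor} and \eqref{rem} give $\ob{\cT_M(T,T-s)\phi_K}=o(\e_K)$. The sample thus lies in $\liminf_K\Omega_K$, which proves \eqref{nonzero}.
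\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s4}

Here the initial datum and the sensor may depend on the whole path, so Proposition \ref{key} does not apply to them directly. We apply it to finitely many adapted approximations, in many consecutive windows.

\begin{proposition}\label{unif}
There is an almost surely finite random integer $K_*\geq 2$ such that the following hold for every integer $K\ge K_*$.

{\rm(1)} $|B(t)-B(t')|\le|t-t'|^{1/4}$ for all $t,t'\in[0,1]$ with $|t-t'|\le1/K$.

{\rm(2)} Let $I=[t_*-2K^{-9},t_*]\subset[0,1]$, and let $y=S(\cdot,0)y_0$ be any solution with
\[
\sup_{t\in I}|y(t)|_{4r}\le\tfrac14,\qquad|y(t_*)|_{r/2}\ge8e^{-K}.
\]
Then $\int_I|\ob{y(t)}|\,dt\ge e^{-CK\log K}$ for every sensor $\mu$.
\end{proposition}

\begin{proof}
Part (1) follows from the H\"older continuity of $B$. For (2), we use \eqref{par} and put
\[
h=K^{-9},\qquad\eta=e^{-K^2},\qquad J=h/s=K^{2n+56}.
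\]
Note that $\eta=o(\e_K)$.

\emph{Step 1: two finite nets.} There is a set $\mathcal N_K$ of at most $\exp(CK^{2n+2})$ real polynomials such that every real $f$ with $|f|_{4r}\le1/4$ is within $\eta$ of $\mathcal N_K$ in the norm $|\cdot|_{7r/2}$. Indeed, expand $f$ in powers of $(z-x_0)/(4r)$ and truncate at degree $CK^2$. At most $CK^{2n}$ coefficients remain, and all lie in $[-1,1]$. Round them to a grid of mesh $\eta/(CK^{2n})$.

Likewise, there is a set $\mathcal M_K$ of at most $\exp(CK^{2n+2})$ sensors such that, for every sensor $\mu$, some $\mu'\in\mathcal M_K$ satisfies
\begin{equation}\label{net}
|\langle\mu-\mu',g\rangle|\le\eta|g|_r\qquad\text{for all $g$ holomorphic in }D_r.
\end{equation}
Since $U\subset D_{r/2}$, it suffices to classify the sensors by their rounded moments $\int((x-x_0)/r)^\alpha d\mu$, $|\alpha|\le CK^2$, and to pick one sensor from each nonempty class.

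\emph{Step 2: the exceptional events.} Fix $t_0\in h\mathbb Z\cap[0,1]$, $f\in\mathcal N_K$ and $\mu'\in\mathcal M_K$. For $0\le j\le J$, put
\[
t_j=t_0+js,\qquad f_j=\cT_{K^2}(t_j,t_0)f.
\]
Each $f_j$ is $\cF_{t_j}$-measurable and takes values in a fixed finite dimensional space. Call $(t_0,f,\mu')$ \emph{exceptional} if
\[
f_j\in\cK_K\quad\text{and}\quad|\langle\mu',\cT_M(t_{j+1},t_j)f_j\rangle|\le\e_K\qquad\text{for all }0\le j<J.
\]
The $j$th of these events belongs to $\cF_{t_{j+1}}$. By Proposition \ref{key}, its conditional probability given $\cF_{t_j}$ is at most $\pi_K$, and $\pi_K\le1/2$ for large $K$. Hence the probability that some triple is exceptional is at most
\[
(K^9+1)\exp(CK^{2n+2})\,2^{-J}.
\]
This is summable in $K$. By the Borel--Cantelli lemma, we can choose $K_*$ so that no triple is exceptional for $K\ge K_*$. We also take $K_*$ larger than the deterministic thresholds needed below.

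\emph{Step 3: comparison with the solution.} Let $K\ge K_*$, and let $y,I,\mu$ be as in (2). Choose $t_0\in h\mathbb Z$ with $[t_0,t_0+h]\subset I$. Choose $f\in\mathcal N_K$ with $|f-y(t_0)|_{7r/2}\le\eta$, and $\mu'$ as in \eqref{net}.

On every subinterval of $I$, Lemma \ref{taylor} applies at order $K^2$ with $\kappa=(2h)^{1/4}$. Since $C_0K^2\kappa\le e^{-1}$, its remainder is at most $\eta$. Using it on $[t_0,t_j]$ and on $[t_j,t_*]$, we obtain
\[
|f_j-y(t_j)|_{3r}\le3\eta,\qquad 8e^{-K}\le|y(t_*)|_{r/2}\le2|y(t_j)|_r+\eta.
\]
It follows that $f_j\in\cK_K$ for every $j$. As the triple is not exceptional, there is $j<J$ with
\[
|\langle\mu',\cT_M(t_{j+1},t_j)f_j\rangle|>\e_K.
\]
Now apply Lemma \ref{taylor} on $[t_j,t_{j+1}]$, at order $M$ and with $\kappa=s^{1/4}$. Replacing $\mu'$ by $\mu$ costs at most $2\eta$, and replacing $f_j$ by $y(t_j)$ costs at most $6\eta$. The Taylor remainder is $o(\e_K)$ by \eqref{rem}. Therefore
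\[
|\ob{y(t_{j+1})}|\ge\e_K/2.
\]
Finally, Lemma \ref{taylor} at order one gives $|y(t)-y(t')|_r\le C_0|t-t'|^{1/4}$ on $I$. Thus $|\ob{y(t)}|\ge\e_K/4$ on a subinterval of $I$ of length $(\e_K/(4C_0))^4$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Fix a path with $K_*<\infty$, and let $T_*=1/K_*$. We may assume $y_0\ne0$, so that $y$ never vanishes. Take $[t',t'']\subset[0,1]$ with $0<\tau=t''-t'\le T_*$. The function $v=e^{-(B-B(t'))b}y$ is admissible on this interval, and the norms $\|\cdot\|$ and $|\cdot|_{r'}$, $r'\le4r$, of $v$ and $y$ are comparable.

By Lemma \ref{freq}, for a suitable $C$ the number $L=\log(\|y(t')\|/\|y(t'')\|)+C$ satisfies $L\ge1$ and $\int_{t'}^{t''}\Lambda(v)\,dt\le2L$. So $\Lambda(v)\le4L/\tau$ at some time in the first half of the interval, and $\Lambda(v)\le CL/\tau$ throughout the second half. With $N=\sqrt{L/\tau}+2/\tau$, the same lemma gives
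\[
\|y(t''-1/N)\|\le e^{CN}\|y(t'')\|.
\]
By Lemma \ref{anal}, with $H=e^{CN}\|y(t'')\|$ for a larger $C$,
\[
|y(t)|_{4r}\le H/4\qquad\text{for }t''-3/(4N)\le t\le t''.
\]
By Lemma \ref{known}(1), there is $t_*\in[t''-1/(2N),t'']$ with $|y(t_*)|_{r/2}\ge e^{-CN}\|y(t'')\|$.

Let $K=\lceil C_4N\rceil$ for a large constant $C_4$. Then $K\ge K_*$, $2K^{-9}\le1/(4N)$, and Proposition \ref{unif} applies to $y/H$. Together with \eqref{elem}, it gives
\[
\int_{t'}^{t''}|\ob{y(t)}|\,dt\ge e^{-CN\log N}\|y(t'')\|\ge e^{-C(L+\varpi(\tau))}\|y(t'')\|.
\]
In other words, there are deterministic $C>0$ and $\delta\in(0,1)$ such that
\begin{equation}\label{pint}
\|y(t'')\|\le e^{C\varpi(\tau)}\Big(\int_{t'}^{t''}|\ob{y(t)}|\,dt\Big)^\delta\|y(t')\|^{1-\delta}.
\end{equation}

Let $T\le T_*$ and choose $\vartheta$ as in Lemma \ref{iter}. Apply \eqref{pint} on the intervals $[\vartheta^{j+1}T,\vartheta^jT]$. Lemma \ref{iter}, with $e_j=\|y(\vartheta^jT)\|$ and $O=\int_0^T|\ob{y(t)}|\,dt$, gives \eqref{path}. For $T>T_*$, use \eqref{path} at time $T_*$ and the boundedness of $S(T,T_*)$.

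For the last assertion, apply what we have proved to $B(t_0+\cdot)-B(t_0)$ for every rational $t_0\ge0$. Let $\Omega_0$ be the intersection of the resulting events. If $\ob{y(t)}$ vanishes on an open interval, then $y$ vanishes at some time in that interval. Lemma \ref{freq} then gives $y_0=0$.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s5}

We follow the density point argument of \cite{PW}, which was also used in \cite{LY}.

\begin{proof}[Proof of Theorem \ref{th3}]
Let $\delta$ be given by Theorem \ref{th1}, and choose $\vartheta$ as in Lemma \ref{iter}. Let $O$ be the integral in \eqref{obs}, which we may assume finite. Take a density point $t_\infty\in(0,T)$ of $E$. For $t_0\in(t_\infty,T)$ with $t_0-t_\infty\le1$, put
\[
t_j=t_\infty+\vartheta^j(t_0-t_\infty),\qquad\tau_j=t_j-t_{j+1},\qquad e_j=\|y(t_j)\|_{L^2(\Omega;L^2(G))}.
\]
If $t_0$ is close enough to $t_\infty$, then $|(t_{j+1},t_j)\setminus E|\le\tau_j/4$ for all $j$. Hence the upper half of $(t_{j+1},t_j)$ contains a time $t\in E$ with
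\[
\|\ob{y(t)}\|_{L^2(\Omega)}\le4O/\tau_j.
\]
Apply \eqref{holder} on $[t_{j+1},t]$ and \eqref{energy} on $[t,t_j]$. This gives $e_j\le e^{C\varpi(\tau_j)}O^\delta e_{j+1}^{1-\delta}$. By Lemma \ref{iter}, $e_0\le e^{C\varpi(\tau_0)}O$, and \eqref{energy} on $[t_0,T]$ yields \eqref{obs}.

If $E=(0,T)$ and $T\le1$, we can take $t_\infty=0$ and $t_0=T$. Then $\tau_0=(1-\vartheta)T$, and the stated constant follows from \eqref{elem}.
\end{proof}

\section{Proof of Theorem \ref{th4}}\label{s6}

Both parts follow by duality. We normalize $\int_G\varphi\,dx=1$, so that $\varphi\,dx$ is a sensor.

\begin{proof}[Proof of Theorem \ref{th4}]
(1) For $y_0\in L^2(G)$, It\^o's formula applied to \eqref{eq} and \eqref{back} gives
\begin{equation}\label{dual}
\E\langle y(T),z_T\rangle-\langle y_0,z(0)\rangle=\E\int_Eu(t)\langle\varphi,y(t)\rangle\,dt.
\end{equation}
By Theorem \ref{th3} and the Cauchy--Schwarz inequality, the map
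\[
\chi_E\langle\varphi,y(\cdot)\rangle\longmapsto\E\langle y(T),z_T\rangle
\]
is a well defined bounded linear functional on a subspace of $L^2_{\cF}(0,T;\R)$. Let $u\in L^2_{\cF}(0,T;\R)$ represent it. Then \eqref{dual} gives $\langle y_0,z(0)\rangle=0$ for all $y_0$, so $z(0)=0$.

(2) The process $\widetilde B(\sigma)=B(T)-B(T-\sigma)$ is a Brownian motion on $[0,T]$ in its own filtration. Let $\widetilde S$ be its flow. We claim that
\[
S(T,t)^*=\widetilde S(T-t,0).
\]
Put $\beta(t)=B(t)-B(T)$, and let $y$ and $\widetilde y$ be solutions for the two flows. Then $v(t)=e^{-\beta(t)b}y(t)$ and $w(t)=e^{\beta(t)b}\widetilde y(T-t)$ satisfy $v_t=\cA(\beta)v$ and $w_t=-\cA(-\beta)w$. Since $\cA(-\beta)=\cA(\beta)^*$, the product $\langle y(t),\widetilde y(T-t)\rangle=\langle v(t),w(t)\rangle$ is constant. This proves the claim.

Theorem \ref{th2}, applied to $\widetilde B$, now shows that for almost every path
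\[
\|S(T,0)^*f\|\le C(\omega,T)\int_0^T|\langle S(T,t)\varphi,f\rangle|\,dt\qquad\text{for all }f\in L^2(G).
\]
Thus $\langle S(T,\cdot)\varphi,f\rangle\mapsto-\langle S(T,0)y_0,f\rangle$ is a well defined bounded linear functional on a subspace of $L^1(0,T)$. By the Hahn--Banach theorem it is represented by some $u\in L^\infty(0,T)$, and this $u$ is the required control.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} S. Agmon and L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, \emph{Comm. Pure Appl. Math.} 20 (1967), 207--229.

\bibitem{AI} S. A. Avdonin and S. A. Ivanov, \emph{Families of Exponentials}, Cambridge University Press, 1995.

\bibitem{CW} A. Carbery and J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$, \emph{Math. Res. Lett.} 8 (2001), 233--248.

\bibitem{CZ} C. Castro and E. Zuazua, Unique continuation and control for the heat equation from an oscillating lower dimensional manifold, \emph{SIAM J. Control Optim.} 43 (2004/05), 1400--1434.

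\bibitem{Dol} S. Dolecki, Observability for the one-dimensional heat equation, \emph{Studia Math.} 48 (1973), 291--305.

\bibitem{EFV} L. Escauriaza, F. J. Fern\'andez and S. Vessella, Doubling properties of caloric functions, \emph{Appl. Anal.} 85 (2006), 205--223.

\bibitem{EMZ} L. Escauriaza, S. Montaner and C. Zhang, Analyticity of solutions to parabolic evolutions and applications, \emph{SIAM J. Math. Anal.} 49 (2017), 4064--4092.

\bibitem{Fad} M. Fadili, A noncommutative Kalman condition for null controllability of backward stochastic parabolic systems, arXiv:2608.01836.

\bibitem{FR} H. O. Fattorini and D. L. Russell, Exact controllability theorems for linear parabolic equations in one space dimension, \emph{Arch. Rational Mech. Anal.} 43 (1971), 272--292.

\bibitem{FG} E. Fern\'andez-Cara and S. Guerrero, Global Carleman inequalities for parabolic systems and applications to controllability, \emph{SIAM J. Control Optim.} 45 (2006), 1395--1446.

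\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{HL} F. Huang and Z. Liu, A counterexample to single-control null controllability of stochastic heat equations, arXiv:2611.34337.

\bibitem{Kh} A. Y. Khapalov, \emph{Mobile Point Sensors and Actuators in the Controllability Theory of Partial Differential Equations}, Springer, 2017.

\bibitem{LiaoLu} Z. Liao and Q. L\"u, Strong unique continuation property for stochastic parabolic equations, arXiv:1701.02136.

\bibitem{LiuWu} Y. Liu and W. Wu, Null and approximate controllability of stochastic parabolic equations from measurable space--time sets, arXiv:2611.40695.

\bibitem{LYZZ} Y. Liu, D. Yang, X. Zeng and C. Zhang, Quantitative uniqueness estimates for stochastic parabolic equations on the whole Euclidean space, arXiv:2402.12703.

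\bibitem{LuLiao} Q. L\"u and Z. Liao, Unique continuation property for stochastic wave equations, arXiv:2601.21854.

\bibitem{LW} Q. L\"u and Y. Wang, Null controllability of a stochastic parabolic equation with a space-dependent analytic noise coefficient, arXiv:2609.28937.

\bibitem{LY} Q. L\"u and Z. Yin, Unique continuation for stochastic heat equations, \emph{ESAIM Control Optim. Calc. Var.} 21 (2015), 378--398; arXiv:1305.3888.

\bibitem{Mi} L. Miller, A direct Lebeau--Robbiano strategy for the observability of heat-like semigroups, \emph{Discrete Contin. Dyn. Syst. Ser. B} 14 (2010), 1465--1485.

\bibitem{No} J. Norris, Simplified Malliavin calculus, in \emph{S\'eminaire de Probabilit\'es XX}, Lecture Notes in Math. 1204, Springer, 1986, 101--130.

\bibitem{Oc} D. Ocone, Stochastic calculus of variations for stochastic partial differential equations, \emph{J. Funct. Anal.} 79 (1988), 288--331.

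\bibitem{PW} K. D. Phung and G. Wang, An observability estimate for parabolic equations from a measurable set in time and its applications, \emph{J. Eur. Math. Soc.} 15 (2013), 681--703.

\bibitem{PWZ} K. D. Phung, L. Wang and C. Zhang, Bang-bang property for time optimal control of semilinear heat equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014), 477--499.

\bibitem{TZ} S. Tang and X. Zhang, Null controllability for forward and backward stochastic parabolic equations, \emph{SIAM J. Control Optim.} 48 (2009), 2191--2216.

\bibitem{Zh} X. Zhang, Unique continuation for stochastic parabolic equations, \emph{Differential Integral Equations} 21 (2008), 81--93.

\end{thebibliography}

\end{document}
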